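\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tY}{\tilde Y}
\newcommand{\tL}{\tilde L}

\begin{document}

\title{Lost Synchronization, Undiminished Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over channels that delete, insert, and substitute letters, we construct polynomial-time codes whose error probability and rate converge with the exponents that are optimal on memoryless channels. Precisely, fix a finite-state input of information rate $I$ and constants $\pi,\rho>0$ with $\pi+2\rho<1$. The codes have length $N\to\infty$, error probability at most $\exp(-N^\pi)$, rate at least $I-N^{-\rho}$, encoding complexity $O(N\log^2N)$, and decoding complexity $O(N^{5/2})$. Such rates $I$ come arbitrarily close to the capacity $C$. We also locate the information-theoretic boundary. Measured against $C$ itself, every pair with $\pi+2\rho<1$ is achievable, and on the deletion channel no pair with $\pi+2\rho>1$ is.
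\end{abstract}

\maketitle

\section{Introduction}

Dobrushin \cite{Dob67} carried Shannon's coding theorem over to channels that turn each input letter into a random string and show the receiver only the concatenation. The best known of them is the binary deletion channel, which drops each bit independently with a fixed probability. Its capacity is not known; \cite{CR21} surveys the bounds.

A coding theorem says that the error probability can tend to $0$ while the rate tends to a limit. To measure the speed, call $(\pi,\rho)$ \emph{achievable} if codes of length $N\to\infty$ have error probability at most $\exp(-N^\pi)$ and rate within $N^{-\rho}$ of that limit. On a discrete memoryless channel of positive dispersion, the boundary is the line $\pi+2\rho=1$ \cite{AW14,PV10}. Polar codes \cite{Ari09} with large kernels approach it. Fazeli--Hassani--Mondelli--Vardy \cite{FHMV21} approached the corner $\rho=1/2$ on erasure channels, and Guruswami--Riazanov--Ye \cite{GRY19} did so on symmetric binary-input channels. Wang--Duursma \cite{WD19} filled the whole triangle on every discrete memoryless channel. They name deletion channels as a desired extension.

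Efficient codes for synchronization errors have their own history. Tal--Pfister--Fazeli--Vardy \cite{TPFV22} showed that polar codes achieve the information rate of any regular hidden Markov input over the deletion channel, with any $\pi<1/3$. Arava--Tal \cite{AT23} raised this to $\pi<1/2$, and Pfister--Tal \cite{PT21} admitted insertions and substitutions. Rubinstein \cite{Rub22} and Pernice--Li--Wootters \cite{PLW22} approach capacity by concatenation. All of these fix the gap first and then let $N$ grow. For noise governed by a finite hidden state, Guruswami--Nakkiran--Sudan \cite{GNS19} obtain some $\rho>0$, but deletions have no such state. We know of no earlier result that reaches the line $\pi+2\rho=1$ under deletions, efficiently or otherwise. See Table~\ref{tab}.

\begin{table}
\begin{tabular}{lllll}
\toprule
Work & Channel & Target rate & Speed & Efficient\\
\midrule
\cite{WD19} & memoryless & capacity & $\pi+2\rho<1$ & yes\\
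\cite{TPFV22} & deletion & information rate & $\pi<1/3$, fixed gap & yes\\
\cite{AT23} & deletion & information rate & $\pi<1/2$, fixed gap & yes\\
\cite{Rub22,PLW22} & deletion & capacity & fixed gap & yes\\
Theorem~\ref{thm:main} & synchronization & information rate & $\pi+2\rho<1$ & yes\\
Theorem~\ref{thm:line} & synchronization & capacity & $\pi+2\rho<1$ & no\\
\bottomrule
\end{tabular}
\medskip
\caption{Speeds of convergence with and without synchronization.}\label{tab}
\end{table}

The statements need two definitions. A \emph{synchronization channel} has finite alphabets $\mathcal X,\mathcal Y$ and, for each $x\in\mathcal X$, a distribution $W(\cdot\mid x)$ on the strings over $\mathcal Y$ of length at most $\Lambda$. The empty string is allowed. Input letters are replaced independently, and the strings are concatenated. The channel is \emph{legible} if two input letters have linearly independent vectors of expected output-letter counts. The deletion channel is legible, as is every discrete memoryless channel of positive capacity.

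A \emph{finite-state input} is a deterministic finite automaton fed with i.i.d.\ \emph{seeds} from a finite set $\mathcal V$. It starts in a state $s_0$ and emits $k$ channel letters per seed. Some seed of positive probability, the \emph{reset}, must send every state to $s_0$. If $J_n$ is the mutual information between $n$ seeds and the output they cause, the \emph{information rate} is $I=\limsup J_n/(kn)$. Every irreducible hidden Markov source has this form, and the supremum of $I$ is the capacity $C$ (Section~\ref{sec:cap}).

\begin{thm}[the main theorem]\label{thm:main}
Fix a legible synchronization channel, a finite-state input of information rate $I$, and $\pi,\rho>0$ with $\pi+2\rho<1$. There is a sequence of block codes of length $N\to\infty$ such that
\begin{enumerate}
\item[(a)] the average block error probability is at most $\exp(-N^\pi)$;
\item[(b)] the rate is at least $I-N^{-\rho}$;
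\item[(c)] encoding costs $O(N\log^2N)$ and decoding costs $O(N^{5/2})$.
\end{enumerate}
\end{thm}

As usual for polar codes, an operation on real numbers has unit cost, and the code has a description of polynomial size that is fixed in advance. The second theorem shows that the triangle is the right target.

\begin{thm}[the boundary at capacity]\label{thm:line}
Fix a synchronization channel of capacity $C$ and $\pi,\rho>0$. Consider codes of length $N$, rate at least $C-N^{-\rho}$, and average error probability at most $\exp(-N^\pi)$.
\begin{enumerate}
\item[(a)] If $\pi+2\rho<1$, they exist for all large $N$.
\item[(b)] Suppose $C>0$ and every input letter yields the empty string with positive probability. If $\pi+2\rho>1$, they do not exist for any large $N$.
\end{enumerate}
\end{thm}

These results fall short of their natural union. The efficient codes converge to the rate of a fixed input, and the codes that converge to $C$ are not efficient. We do not prove that the deletion capacity itself can be approached with a polynomial gap in polynomial time.

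Three hurdles stand in the way of Theorem~\ref{thm:main}.

Hurdle of memory:
Polarization combines independent copies, but the outputs of adjacent blocks are joined at an unknown position. Revealing that position is worth only $O(\log n)$ bits for blocks of length $n$. Those bits may, however, be spread over all $n$ synthetic channels. They can then change a potential $\sum z^\alpha$ with small $\alpha$, as used in \cite{WD19}, by about $n^{1-\alpha}$, which is far more than the budget of about $\sqrt n$. Only exponents of at least $1/2$ survive. We prove that the square root, too, has a nearly optimal eigenvalue, uniformly over all binary sources.

Hurdle of many small codes:
To make the error small we use independent frames of length about $N^\rho$ and apply one outer code to each synthetic channel of a frame. If every outer code paid the usual square-root overhead, the total would be too large. We prove a uniform moderate deviations bound whose main term shrinks with the square root of the distance from being polarized.

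Hurdle of misparsing:
The markers between frames must be so short that they fail far more often than $\exp(-N^\pi)$. The outer codes must therefore survive frames that are silently replaced by garbage. We obtain this from a change of measure on quantized soft decisions.

\subsection{Organization}
Section~\ref{sec:prelim} bounds the price of cutting a block. Section~\ref{sec:transform} defines the transformations, and Section~\ref{sec:frames} turns frames into binary sources. Section~\ref{sec:code} proves Theorem~\ref{thm:main} modulo three lemmas, which are proved in Sections~\ref{sec:global}, \ref{sec:local}, and~\ref{sec:markers}. Section~\ref{sec:line} proves Theorem~\ref{thm:line}.

\subsection{Conventions}
Logarithms are binary. The binary entropy function is $h_2$, and we use $2\min(x,1-x)\le h_2(x)\le2\sqrt x$. Implied constants may depend on the channel, the input, $\pi$, and $\rho$, except in Section~\ref{sec:local}, where they are absolute.

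\section{Channel and Entropy Preliminaries}\label{sec:prelim}

\subsection{Capacity and finite-state inputs}\label{sec:cap}
Let $C_n$ be the largest mutual information between $n$ input letters and their output. Telling the receiver where a block's output ends can only help, so $C_n$ is subadditive and $C=\lim C_n/n=\inf C_n/n$. This side information is worth at most $\log(\Lambda n+1)$ bits per block. Independent optimal blocks thus form a one-state input of information rate at least $(C_n-\log(\Lambda n+1))/n$. Hence $\sup I=C$ and
\begin{equation}\label{eq:Cn}
nC\le C_n\le nC+\log(\Lambda n+1).
\end{equation}

Given an irreducible hidden Markov source started in $s_0$, group its steps in $k$'s, where $k$ is a large multiple of the period. Every state that occurs then moves to $s_0$ with positive probability. Sample each move by inverse transform from a uniform number, listing the moves into $s_0$ first. The finitely many breakpoints cut $[0,1]$ into seeds, and the first seed is a reset.

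\subsection{The price of a cut}
A \emph{block} is a run of consecutive seeds. Its \emph{head} consists of its seeds up to and including the first reset. Its \emph{tail} consists of its seeds from the last reset onward. If there is no reset, both are the whole block. The \emph{generous output} $\tY$ of a block is the triple formed by the head, the tail, and the channel output caused by the seeds after the head. It depends only on the block's own seeds and noise, so disjoint blocks have independent generous outputs.

\begin{lem}[price of a cut]\label{lem:cut}
Cut a block into $a$ sub-blocks of at most $n$ seeds each, with generous outputs $\tY_1,\dots,\tY_a$. Let $Z$ be either the generous output of the whole block or its ordinary output when entered in state $s_0$. Let $U$ be the seeds, or random bits from which they are computed. Then $U-\tY_1^a-Z$ is a Markov chain, and
\[H(U\mid Z)-H(U\mid\tY_1^a)=O(a\log2n).\]
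\end{lem}

\begin{proof}
The heads and tails determine the state in which each sub-block is entered. To produce $Z$ from $\tY_1^a$, it remains to pass the known letters of the heads through the channel. This gives the Markov chain.

Conversely, $\tY_1^a$ is determined by $Z$, the heads, the tails, and two output lengths per sub-block. A head or a tail is an i.i.d.\ sequence stopped after $O(1)$ terms on average, so its entropy is $O(1)$. A length has entropy $O(\log2n)$. The difference in question is at most $H(\tY_1^a\mid Z)$, and the bound follows.
\end{proof}

Cut a long block into sub-blocks of $n$ seeds. By the Markov chain, $knI$ is at most the mutual information between $n$ seeds and their generous output. The case $a=1$ compares the latter with $J_n$. Thus
\begin{equation}\label{eq:Jn}
J_n\ge knI-O(\log2n).
\end{equation}

\subsection{Parameters, and seeds from uniform bits}
We may assume $I>0$. Put $\alpha=(1-\pi-2\rho)/4$ and take $\ell$ from Lemma~\ref{lem:local} below. Let $M$ be a large power of $\ell$. Let $n$ and $E$ be the least powers of $\ell$ that exceed $M^{\rho+\alpha}$ and $M^{\pi+\alpha}$, respectively. Put
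\[m=M/n,\qquad r=\lceil4\log M\rceil.\]
Since $\rho+\alpha<1/2$ and $\pi+\rho+2\alpha<1$, we have $n\le m$ and $E\le m$ for large $M$.

Round the seed probabilities to multiples of $2^{-r}$. A seed is now the interval that contains a uniform $r$-bit number. The law of $n$ seeds moves by $O(M^{-3})$ in total variation. By continuity of entropy, $J_n$ moves by $O(1)$, so \eqref{eq:Jn} persists for our $n$. The probability of a reset stays bounded below, so the constant in Lemma~\ref{lem:cut} is uniform in $M$.

\section{Channel Transformation}\label{sec:transform}

A \emph{source} is a pair $(U,Z)$ of a bit and a discrete observation. Its \emph{entropy} is $h=H(U\mid Z)$. A \emph{kernel} is an invertible $\ell\times\ell$ binary matrix $G$. Take $\ell$ independent copies of the source and put $A=G(U_1,\dots,U_\ell)^\top$. The $j$-th \emph{child} is the source $(A_j,(A_1^{j-1},Z_1^\ell))$. The entropies $h^{(1)},\dots,h^{(\ell)}$ of the children sum to $\ell h$.

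We use two potentials,
\[\psi(h)=\sqrt{\min(h,1-h)},\qquad \xi(h)=\frac1{\log(1/h)},\]
with $\xi(0)=0$. Note that $|\psi(h)-\psi(h')|\le\sqrt{|h-h'|}$.

\begin{lem}[local behavior]\label{lem:local}
For every $\alpha>0$ there is $\ell\ge10$ such that every source has a kernel with
\begin{equation}\label{eq:psi}
\sum_j\psi(h^{(j)})\le\ell^{1/2+\alpha}\psi(h).
\end{equation}
If $h\le\ell^{-2}$, the same kernel satisfies
\begin{equation}\label{eq:xi}
\sum_j\xi(h^{(j)})\le\ell^\alpha\xi(h).
\end{equation}
\end{lem}

The proof is in Section~\ref{sec:local}. We fix one such kernel for every source, following the dynamic kernels of \cite{YB15,GRY19,WD19}.

\subsection{The inner transformation}
A level-$0$ block is one seed, with its $r$ bits in their given order. A level-$(t+1)$ block consists of $\ell$ consecutive level-$t$ blocks. For each index $i$, multiply the $i$-th bits of these sub-blocks by the kernel assigned to the level-$t$ source $(U_i,(U_1^{i-1},\tY))$. The results are the bits numbered $(i-1)\ell+1,\dots,i\ell$ of the larger block. Write $H_{t,i}=H(U_i\mid U_1^{i-1},\tY)$ at level $t$, and let $n=\ell^T$.

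\begin{lem}[polarization across cuts]\label{lem:inner}
$\sum_{i\le rn}\psi(H_{T,i})=O(rn^{1/2+\alpha})$.
\end{lem}

\begin{proof}
Let $\Phi_t=\sum_i\psi(H_{t,i})$, so that $\Phi_0\le r$. Suppose that at level $t+1$ we conditioned on the generous outputs of all $\ell$ sub-blocks. The sub-blocks are independent, so the entropies would be exactly those of the children of the level-$t$ sources. By \eqref{eq:psi}, their total potential would be at most $\ell^{1/2+\alpha}\Phi_t$.

By Lemma~\ref{lem:cut}, conditioning on $\tY$ instead lowers none of these $r\ell^{t+1}$ entropies, and it raises their sum by $O(t+1)$. Cauchy--Schwarz gives
\[\Phi_{t+1}\le\ell^{1/2+\alpha}\Phi_t+O\bigl(\sqrt{r\ell^t(t+1)}\bigr).\]
Divide by $\ell^{(1/2+\alpha)(t+1)}$ and sum over $t$. The series converges because $\alpha>0$.
\end{proof}

\subsection{The outer transformation}
The same recursion applies to $m$ independent copies of one source, where there are no cuts. Section~\ref{sec:global} proves the following.

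\begin{lem}[global MDP behavior]\label{lem:global}
Let $E\le m$ be powers of $\ell$. For every source of entropy $h$, there are an invertible linear map on the bits of $m$ independent copies and a set of at most
\[mh+O\Bigl(m^\alpha\bigl(E+\sqrt{mE}\,\psi(h)\bigr)\Bigr)\]
\emph{frozen} coordinates of its image with the following property. The $m$ bits can be recovered from the frozen coordinates and the $m$ observations, with error probability at most $m2^{-E}$. The map, its inverse, and the recovery cost $O(m\log m)$. The constants do not depend on the source.
\end{lem}

\section{Frames and Labels}\label{sec:frames}

A \emph{frame} is a level-$T$ block. Its seeds drive the automaton from $s_0$ and produce $kn$ letters, the \emph{payload}. Let $U=U_1^{rn}$ be its transformed bits and $Y$ the output of its payload. We send $m$ payloads, each wrapped in a fixed \emph{marker}. In this section all frames carry independent uniform bits.

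\subsection{What the markers provide}

\begin{lem}[markers]\label{lem:markers}
There are markers of length $O(\log^3M)$, a random string $Z$ for each frame, and a notion of a frame being \emph{bad}, with these properties.
\begin{enumerate}
\item[(i)] The pairs $(U,Z)$ of the $m$ frames are i.i.d. The string $Z$ is a function of $Y$ and of the noise on the marker. It contains $Y$ as a substring and has length at most $2\Lambda kn$.
\item[(ii)] Frames are bad independently, each with probability $O(M^{-3})$.
\item[(iii)] In time $O(M\log^2M)$, the receiver computes for each frame a string $\hat Z$ of length at most $2\Lambda kn$. The number of frames with $\hat Z\ne Z$ is at most a constant times the number of bad frames.
\end{enumerate}
\end{lem}

The proof is in Section~\ref{sec:markers}.

\subsection{Labels}
The receiver does not know which substring of $Z$ is $Y$, so it averages over the possibilities. For a string $z$, let $q(u\mid z)$ be the average of $P(U=u\mid Y=y)$ over all pairs of cut positions in $z$ that enclose a string $y$ with $P(Y=y)>0$. Let $q_i$ be the conditional probability under $q(\cdot\mid Z)$ that the $i$-th bit is $1$, given the bits $U_1^{i-1}$. Undefined probabilities are set to $1/2$. The $i$-th \emph{label} is
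\[L_i=\lfloor Mq_i\rfloor\in\{0,\dots,M\}.\]
Let $\tL_i$ equal $L_i$ with probability $1-1/m$, and let it be an independent uniform label otherwise. This extra noise is used only to design the outer codes. Put $h_i=H(U_i\mid\tL_i)$.

\begin{lem}[labels lose little]\label{lem:labels}
We have
\[\sum_i(1-h_i)\ge knI-O(\log^2M),\qquad
\sum_i\psi(h_i)=O(n^{1/2+\alpha}\log^2M).\]
\end{lem}

\begin{proof}
Given $L_i$, predict $1$ with probability $(L_i+1)/(M+1)$ and $0$ with probability $(M-L_i)/(M+1)$. Each is at least $M/(M+1)$ times the corresponding probability under $q$. Since $Y$ is a substring of $Z$,
\[q(U\mid Z)\ge P(U\mid Y)/(2\Lambda kn+1)^2.\]
Conditional entropy is at most the expected log-loss of any predictor. Therefore
\[\sum_iH(U_i\mid L_i)\le H(U\mid Y)+O(\log M).\]
The extra noise adds at most $1/m+h_2(1/m)$ to each of the $rn$ terms. As $n\le m$,
\begin{equation}\label{eq:hi}
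\sum_ih_i\le H(U\mid Y)+O(\log^2M).
\end{equation}
Since $H(U\mid Y)=rn-J_n$, the first claim follows from \eqref{eq:Jn}.

The chain $U-\tY-Y-Z$ is Markov, so $h_i\ge H_{T,i}$ for every $i$. By Lemma~\ref{lem:cut}, $\sum_iH_{T,i}\ge H(U\mid Y)-O(\log M)$. Together with \eqref{eq:hi}, this gives $\sum_i|h_i-H_{T,i}|=O(\log^2M)$. Lemma~\ref{lem:inner} and Cauchy--Schwarz give the second claim.
\end{proof}

\section{The Code (Proof of Theorem~\ref{thm:main})}\label{sec:code}

\subsection{Design of the encoder}
The $i$-th \emph{column} consists of the $i$-th transformed bits of the $m$ frames. Apply Lemma~\ref{lem:global} to the source $(U_i,\tL_i)$ for each $i\le rn$. The encoder puts fixed values in the frozen coordinates and message bits in the others. It inverts the outer maps to obtain the columns, and then the inner maps to obtain the seeds. Finally it runs the automaton and adds the markers. The block length is
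\[N=kM+O(m\log^3M).\]

\subsection{Design of the decoder}
The decoder first computes the strings $\hat Z$. It then works through rounds $i=1,\dots,rn$. In round $i$ it computes the $i$-th label of every frame from $\hat Z$ and the columns already decided. It passes these labels to the $i$-th outer decoder, which returns the $i$-th column. The columns determine the message.

\subsection{Complexity}
Encoding costs $O(rM\log M)=O(N\log^2N)$, and so do all the outer decoders together. The posterior of $U_i$ given each value of $\tL_i$ is stored with the code.

The labels are computed on a trellis, as in \cite{TPFV22}. Fix a frame and its string $z=\hat Z$. Consider a sub-block whose first $i-1$ bits have been decided, and a value $u$ for its $i$-th bit. Let $\Gamma(u)$ be a matrix whose rows and columns are indexed by a cut position in $z$ and a state. Its entry at $((c,s),(c',s'))$ is the probability that the sub-block, entered in state $s$, has these first $i$ bits, leaves in state $s'$, and outputs the part of $z$ between $c$ and $c'$.

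At level $0$, each entry is a sum over seeds of an interval length times a channel probability, and costs $O(1)$. At a higher level, the matrix for a new bit is the sum of the products $\Gamma_1(u_1)\cdots\Gamma_\ell(u_\ell)$ over the vectors $u_1^\ell$ that agree with the kernel outputs fixed so far. At level $T$, the entries give $P(U_1^i=u_1^i,\ Y=y)$ for every substring $y$ of $z$, and hence $q_i$.

Each level makes $O(rn)$ updates of cost $O(n^3)$. All frames together cost $O(Mn^3\log^2M)$. This is $O(N^{5/2})$ because $\rho+\alpha<1/2$, which proves (c).

\subsection{Control of the block error probability}
Let the frozen values be uniformly random for now. With a uniform message, all frames then carry independent uniform bits.

Put $F=\lceil E/\log^2M\rceil$. By Lemma~\ref{lem:markers}(ii), the probability of $F$ or more bad frames is at most
\[\bigl(m\cdot O(M^{-3})\bigr)^F\le2^{-E/\log M}.\]
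Outside this event, at most $KF$ frames have $\hat Z\ne Z$, for a constant $K$.

Fix a round $i$. Call the true column together with its true labels $L_i$ \emph{fragile} if changing at most $KF$ of the labels can make the outer decoder fail. Given a fragile configuration, the noisy labels $\tL_i$ equal a particular failing label vector with probability at least
\[(1-1/m)^m\bigl(m(M+1)\bigr)^{-KF}\ge\tfrac14\bigl(m(M+1)\bigr)^{-KF}.\]
On noisy labels, the outer decoder fails with probability at most $m2^{-E}$. Consequently
\[P(\text{round $i$ is fragile})\le4m\bigl(m(M+1)\bigr)^{KF}2^{-E}=2^{-E+O(E/\log M)}.\]

Suppose there are fewer than $F$ bad frames and no fragile round. If the earlier columns are right, the computed labels differ from the true ones in at most $KF$ frames, so the next column is right. By induction the decoder succeeds. The error probability is therefore $2^{-\Omega(E/\log M)}$. This is below $\exp(-N^\pi)$ because $E>M^{\pi+\alpha}$. Some choice of frozen values does at least as well as the average, which proves (a).

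\subsection{Control of the rate}
By Lemmas~\ref{lem:global} and~\ref{lem:labels}, the number of message bits is at least
\[kMI-O(m\log^2M)-O(rn\,m^\alpha E)-O\bigl(\sqrt{ME}\,M^\alpha\log^2M\bigr).\]
Divide by $N$. Up to logarithmic factors, the rate falls short of $I$ by at most
\[M^{-\rho-\alpha}+M^{\pi+\rho-1+3\alpha}+M^{(\pi-1+3\alpha)/2}.\]
Since $\pi+2\rho+3\alpha<1$, each exponent is strictly less than $-\rho$. This proves (b). It remains to prove Lemmas~\ref{lem:local}, \ref{lem:global}, and~\ref{lem:markers}.

\subsection{Bibliographic remarks}
Decoding column by column is multilevel coding \cite{IH77}; it is applied to hidden Markov noise in \cite{GNS19}. The logarithmic price of a cut is classical \cite{Dob67,FD10}. Here it is paid at every level of the recursion, and it is charged to the potential. Only the cuts between frames are charged to the rate.

\section{Global MDP Behavior (Proof of Lemma~\ref{lem:global})}\label{sec:global}

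Grow the $\ell$-ary tree of descendants of the source until it has $m$ leaves. We will freeze a set of leaves that contains all those of entropy above $2^{-E}$. A bit of entropy at most $2^{-E}$ is misjudged with probability at most $2^{-E}$. So successive cancellation \cite{Ari09} has the stated error probability and complexity.

The leaf entropies sum to $mh$. The number of frozen leaves is therefore at most $mh$ plus the \emph{waste}, by which we mean the sum of one minus the entropy over the frozen leaves. We bound the waste in two stages.

\subsection{Down to depth $\log_\ell(m/E)$}
Call a node \emph{safe} if its entropy is at most $\ell^{-2}$. Let $\Psi_t$ be the sum of $\psi$ over the nodes at depth $t$, and let $\Xi_t$ be the sum of $\xi$ over the safe ones. By \eqref{eq:psi},
\[\Psi_t\le\ell^{(1/2+\alpha)t}\psi(h).\]

A node of entropy at least $1-\ell^{-2}$ has no safe child, since its children have entropy at least $1-1/\ell$. Every other unsafe node has $\psi\ge1/\ell$, so there are at most $\ell\Psi_t$ of those at depth $t$. Safe nodes have $\xi\le1$. Hence \eqref{eq:xi} gives $\Xi_{t+1}\le\ell^\alpha\Xi_t+\ell^2\Psi_t$, with $\Xi_0\le1$. It follows that
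\[\Xi_t=O\bigl(\ell^{\alpha t}+\ell^{(1/2+\alpha)t}\psi(h)\bigr).\]

\subsection{The last $\log_\ell E$ levels}
Now fix $t$ by $\ell^t=m/E$, so that every node at depth $t$ has $E$ leaves. Freeze a leaf if its entropy exceeds $2^{-E}$, or if its path contains an unsafe node at depth $t$ or below.

An unsafe node at depth $t$ with entropy $h'$ wastes $E(1-h')\le E\ell\,\psi(h')$. These nodes waste $O(E\Psi_t)$ in total.

Consider a safe node at depth $t$ with entropy $h'$. Look at its descendants $s$ levels down whose ancestors, from that node on, are all safe. By \eqref{eq:xi}, the sum of $\xi$ over them is at most $\ell^{\alpha s}\xi(h')$. The unsafe ones among them have $\xi>1/(2\log\ell)$, and each has $E\ell^{-s}$ leaves. Summing over $s$, they account for $O(E\xi(h'))$ frozen leaves. Each remaining frozen leaf has $\xi>1/E$, so there are at most $E^{1+\alpha}\xi(h')$ of those.

The total waste is
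\[O(E\Psi_t+E^{1+\alpha}\Xi_t)=O\bigl(m^\alpha E+m^\alpha\sqrt{mE}\,\psi(h)\bigr).\]
This proves Lemma~\ref{lem:global}.

\section{Local Behavior (Proof of Lemma~\ref{lem:local})}\label{sec:local}

Take $\ell=2^s-1$ large and write $\delta=\min(h,1-h)$. We show that the left side of \eqref{eq:psi} is $O(\sqrt{\ell\delta}\log^2\ell)$ and that the left side of \eqref{eq:xi} is $O(\xi(h)\log^2\ell)$. This suffices for large $\ell$.

Since $\sum_j\min(h^{(j)},1-h^{(j)})\le\ell\delta$, Cauchy--Schwarz gives
\begin{equation}\label{eq:few}
\sum_{j\in S}\psi(h^{(j)})\le\sqrt{|S|\,\ell\delta}\qquad\text{for every set $S$ of indices.}
\end{equation}
Let $\beta=\Ex[(-1)^U\mid Z]$. Pinsker's inequality gives $\Ex\beta^2\le2(1-h)$. We also use the binary BCH codes of length $\ell$. They are nested, and the $t$-th one is defined by $ts$ parity checks and has distance at least $2t+1$.

\subsection{The reliable end: $h\le\ell^{-2}$}
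Choose $G$ so that, for every $t\le\ell/s$, the span of its first $ts$ rows contains the checks of the $t$-th BCH code. Put $t_j=\lfloor(j-1)/s\rfloor$. We claim that
\begin{equation}\label{eq:suction}
h^{(j)}\le h^{(t_j+1)/4}.
\end{equation}
For $t_j=0$ this follows from $h^{(j)}\le\ell h\le\sqrt h$.

Let $t_j\ge1$. Hard decisions on the $\ell$ copies err independently, each with probability at most $h/2$. Given $A_1^{j-1}$, any $t_j$ errors can be corrected. So $A_j$ can be guessed with error probability at most
\[(\ell h/2)^{t_j+1}\le\tfrac14h^{(t_j+1)/2}.\]
Fano's inequality and $h_2(x)\le2\sqrt x$ give \eqref{eq:suction}.

It follows that
\[\sum_j\xi(h^{(j)})\le\xi(h)\sum_j\frac4{t_j+1}=O(\xi(h)\log^2\ell).\]
For the other potential, apply \eqref{eq:few} to the first $7s$ indices. The rest have $h^{(j)}\le h^2$, so they contribute at most $\ell h\le\sqrt h$.

\subsection{The noisy end: $h\ge1-\ell^{-2}$}
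Put $j_0=\ell-2s$. Choose the first $j_0$ rows of $G$ inside the BCH code of distance $5$. By Parseval's identity, the collision probability of $A_1^{j_0}$ given $Z_1^\ell$ is
\[2^{-j_0}\sum_c\prod_{i:\,c_i=1}\beta_i^2,\]
where $c$ runs over the span of those rows. Shannon entropy is at least collision entropy. With Jensen's inequality and $\Ex\beta^2\le2\delta$, we obtain
\[\sum_{j\le j_0}(1-h^{(j)})\le\log\Bigl(1+\sum_{w\ge5}(2\ell\delta)^w\Bigr)\le3(2\ell\delta)^5.\]
The first $j_0$ indices thus contribute at most $\sqrt{96\,\ell^6\delta^5}\le\sqrt\delta$ to \eqref{eq:psi}. Apply \eqref{eq:few} to the last $2s$.

\subsection{The middle: $\delta>\ell^{-2}$}
Let $\imath=-\log P(U\mid Z)$, and let $\Sigma$ be the sum of $\imath$ over the $\ell$ copies. We have $P(\imath>x)\le2^{1-x}$. So the truncation $\imath'=\min(\imath,20\log\ell)$ changes $\imath$ with probability $O(\ell^{-20})$ and changes its mean by $O(\ell^{-20})$.

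On one hand, $\Var\imath'\le\Ex\imath'^2\le20h\log\ell$. On the other hand,
\[\Var\imath'\le\Ex(\imath-1)^2=\Ex\sum_\pm\frac{1\pm\beta}2\log^2(1\pm\beta)=O(\Ex\beta^2)=O(1-h).\]
Hence $\Var\imath'=O(\delta\log\ell)$. Bernstein's inequality gives
\[P(|\Sigma-\ell h|>w)\le\ell^{-10}\qquad\text{for some }w=O\bigl(\sqrt{\ell\delta}\log\ell+\log^2\ell\bigr).\]
Put $j_0=\lfloor\ell h-w-10\log\ell\rfloor$ and $j_1=\lceil\ell h+w+10\log\ell\rceil$. Let $G$ be uniform among invertible matrices. Two distinct vectors then agree on their first $j$ outputs with probability at most $2^{-j}$.

Suppose $j_1<\ell$. At most $2^{\ell h+w}$ vectors have posterior probability at least $2^{-\ell h-w}$. Searching among them recovers $U_1^\ell$ from $(A_1^{j_1},Z_1^\ell)$ with error probability at most $2\ell^{-10}$, averaged over $G$. By Fano's inequality,
\[\Ex_G\sum_{j>j_1}h^{(j)}\le h_2(2\ell^{-10})+2\ell^{-9}\le\ell^{-4}.\]

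Suppose $j_0>0$. Given $U_1^\ell$ and $Z_1^\ell$, the posterior probability of the true value of $A_1^{j_0}$ has mean at most $2^{-\Sigma}+2^{-j_0}$ over $G$. By Jensen's inequality,
\[\Ex_G\sum_{j\le j_0}(1-h^{(j)})\le\Ex\log(1+2^{j_0-\Sigma})\le(\ell+3)\ell^{-10}\le\ell^{-4}.\]

Choose $G$ for which the two sums add up to at most $2\ell^{-4}\le\delta$, counting an empty sum as zero. The indices outside $(j_0,j_1]$ then contribute at most $\sqrt{\ell\delta}$ to \eqref{eq:psi}. If $\ell\delta\ge1$, the interval contains $O(\sqrt{\ell\delta}\log^2\ell)$ indices, and each contributes at most $1$. If $\ell\delta<1$, it contains $O(\log^2\ell)$ indices, and \eqref{eq:few} applies. This proves Lemma~\ref{lem:local}.

\subsection{Bibliographic remarks}
Random kernels in the middle come from \cite{FHMV21,GRY19,WD19}, and BCH kernels come from \cite{KSU10}. The potential $\psi$ appears in \cite{BGS18}, with an eigenvalue far from optimal. The point here is that its eigenvalue can be $\sqrt\ell$ up to logarithms for every source. This needs the width of the window $(j_0,j_1]$ to scale with $\sqrt\delta$.

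\section{Markers (Proof of Lemma~\ref{lem:markers})}\label{sec:markers}

\subsection{Construction}
Assign a real \emph{score} to each output letter, and score strings additively. By legibility, there are input letters $a,b$ and a nonempty open set of assignments under which the output of $a$ has negative mean score and the output of $b$ has positive mean score. Since $I>0$, the stationary mean output length $\mu$ per seed is positive. So we may also require the stationary mean score per seed to be nonzero. After negating the scores and swapping $a,b$ if necessary, it is positive.

Put $w=\lceil\log^2M\rceil$. We use four kinds of runs of $a$, called \emph{zero}, \emph{one}, \emph{open}, and \emph{close}. Their mean output lengths are $10w$, $20w$, $30w$, and $40w$, up to $O(1)$. A \emph{spacer} is a run of $b$ with mean output length $10w+O(1)$. A frame is sent as
\[\text{index runs},\quad\text{open run},\quad\text{payload},\quad\text{close run}.\]
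There are $\lceil\log m\rceil$ index runs, which spell the number of the frame in zeros and ones. A spacer stands between any two consecutive items and at both ends.

A frame is \emph{good} if its own output meets the following conditions, and \emph{bad} otherwise.
\begin{itemize}
\item The output length of every run and spacer is within $w$ of its target.
\item Every window of $w$ letters inside the output of an $a$-run has negative score.
\item Every window of $w$ letters that avoids those outputs has positive score.
\item The output of the payload has length at least $\mu n/2$.
\end{itemize}

Distinct frames are independent. For (ii), first use the unrounded seeds. We use Hoeffding's inequality and its version for Markov chains with Doeblin's condition \cite{GO02}: a sum of $L$ consecutive bounded terms deviates from $L$ times the stationary mean by more than $x$ with probability $O(e^{-\Omega(x^2/L)})$. The resets supply Doeblin's condition.

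Up to $O(1)$ letters, a window of $w$ output letters is the output of a stretch of $L\ge w/\Lambda-2$ input letters. In either of the two situations above, the score of such a stretch has the right sign and size $\Omega(L)$, except with probability $e^{-\Omega(L)}$. The conditions on lengths fail with probability $e^{-\Omega(w)}$ each. There are $O(M^2)$ events in all, so a frame is bad with probability $M^{-\omega(1)}$. Rounding the seeds adds $O(M^{-3})$. This proves (ii).

\subsection{Parsing}
Call a position of the received word \emph{dark} if the window of $w$ letters starting there has negative score. A \emph{stain} is a maximal group of dark positions in which consecutive ones are at most $w$ apart. Read a stain as zero, one, open, or close, according to which target is nearest to its length.

The receiver looks for consecutive stains that read as $\lceil\log m\rceil$ digits, an open, and a close. If the string between the last two has length in $[\mu n/2,\,2\Lambda kn]$, it is filed under the number spelled by the digits. If exactly one string is filed under a frame's number, that string is $\hat Z$. Otherwise $\hat Z$ is empty.

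Suppose an $a$-run of a good frame has its output in positions $[u,v]$. All of $[u,v-w+1]$ is dark, and the nearby dark positions lie in $[u-w+1,v]$. So the run makes one stain, whose length is within $2w$ of the target. The only other dark positions in a good frame are among its last $w-1$, and a spacer separates them from these stains. Whatever its neighbors do, a good frame therefore files a string under its own number. That string contains $Y$.

The \emph{core} of a frame extends from the spacer before the open run to the last spacer. It has the same law for all frames. If the core meets the conditions for goodness, let $Z$ be the string between its two stains. Otherwise let $Z$ be the whole output of the core. Then (i) holds, and a good frame files exactly $Z$.

Finally, consider any other filed string. Its open stain cannot end in a good frame: a stain that ends there is either one of that frame's own stains or is shorter than $w$. So it ends in the output of a bad frame, which has length $O(n)$. The open stains of different filed strings end at least $\mu n/2$ apart. Each bad frame thus causes $O(1)$ false filings, and each false filing spoils at most one frame. This proves (iii), and completes the proof of Theorem~\ref{thm:main}.

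\subsection{Bibliographic remarks}
Long runs as separators and explicit frame numbers are standard devices; see \cite{SZ99,GL19,TPFV22}. Because the labels average over substrings, the markers here need only locate a frame approximately.

\section{The Boundary at Capacity (Proof of Theorem~\ref{thm:line})}\label{sec:line}

\subsection{The variance of an optimal block}
Let $X$ attain $C_n$, and let $Y$ be its output, with law $Q$. Write $W_n$ for the channel on $n$ letters, and put $\imath(x;y)=\log(W_n(y\mid x)/Q(y))$. We know almost nothing about the law of $X$, but we can still show that
\begin{equation}\label{eq:var}
\Var\imath(X;Y)=O(n\log^2n).
\end{equation}

By the optimality conditions for capacity, $\Ex[\imath(X;Y)\mid X]=C_n$ almost surely. So it suffices to bound the mean conditional variance. Given $X$, the output is a function of $n$ independent strings. Let $Y'$ be obtained by resampling one of them. Then $Y'$ is a \emph{neighbor} of $Y$, in the sense that a substring of length at most $\Lambda$ has been replaced by another. Each string has $O(n)$ neighbors.

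Let $\nu$ be the common law of such an exchangeable pair. Since $P(y,y')\le\nu(y)$,
\[\Ex\frac{\nu(Y')}{\nu(Y)}\le\sum_{y,y'\text{ neighbors}}\nu(y')=O(n).\]
Markov's inequality and exchangeability give $\Ex\log^2(\nu(Y')/\nu(Y))=O(\log^2n)$. Apply this with $\nu=Q$, and also, conditionally on $X$, with $\nu=W_n(\cdot\mid X)$. We obtain
\[\Ex\bigl(\imath(X;Y)-\imath(X;Y')\bigr)^2=O(\log^2n).\]
The Efron--Stein inequality now gives \eqref{eq:var}.

\subsection{Achievability}
Put $\varepsilon=N^{-\rho}$, $n=\lceil\varepsilon^{-1}\log^2N\rceil$, and $m=\lfloor N/n\rfloor$. Draw $\lceil2^{N(C-\varepsilon)}\rceil$ codewords independently. Each consists of $m$ independent copies of $X$, padded to length $N$ with a fixed letter.

The decoder tries all ways, at most $(\Lambda n+1)^m$, of cutting a prefix of the received word into $m$ pieces $y_j$ with $Q(y_j)>0$. It accepts a codeword with blocks $x_j$ if some cutting gives
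\[\sum_j\imath(x_j;y_j)\ge mC_n-\varepsilon N/4.\]

For each fixed $y$ we have $\Ex2^{\imath(X;y)}=1$. So a wrong codeword is accepted with probability at most $(\Lambda n+1)^m2^{-mC_n+\varepsilon N/4}$. By \eqref{eq:Cn}, $mC_n\ge(N-n)C$. Both $n$ and $m\log(\Lambda n+1)$ are $o(\varepsilon N)$. Hence some wrong codeword is accepted with probability at most $2^{-\varepsilon N/2}$.

For the true codeword, use the true cutting. Positive transition probabilities are bounded below, so $C_n-\imath(X;Y)\le O(n)$. By \eqref{eq:var} and Bernstein's inequality, the true codeword is rejected with probability at most
\[\exp\Bigl(-\Omega\Bigl(\frac{(\varepsilon N)^2}{N\log^2N+n\varepsilon N}\Bigr)\Bigr)
=\exp\bigl(-\Omega(N^{1-2\rho}/\log^2N)\bigr).\]
This proves (a).

\subsection{Converse}
Lowering $\rho$ if necessary, assume $\rho<1/2$ while keeping $\pi+2\rho>1$. Put $\varepsilon=N^{-\rho}$ and $\tau=3\varepsilon/C$. Let $W_\tau$ delete each input letter with probability $\tau$ and then apply $W$.

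The number $N'$ of surviving letters has entropy at most $\log(N+1)$. By \eqref{eq:Cn}, the mutual information across $N$ uses of $W_\tau$ is at most
\[\log(N+1)+\Ex C_{N'}\le(C-3\varepsilon)N+O(\log N).\]
By Fano's inequality, a code of rate at least $C-\varepsilon$ has error probability at least $\varepsilon/C$ on $W_\tau$, for large $N$.

Let $d>0$ be the least probability with which an input letter yields the empty string. For each letter, the $\chi^2$-divergence of $W_\tau$ from $W$ is at most $\tau^2/d$. Let $P_{\rm e}$ be the error probability on $W$. Cauchy--Schwarz, applied to the message and the $N$ separate output strings, gives
\[(\varepsilon/C)^2\le P_{\rm e}\,(1+\tau^2/d)^N.\]
Thus $P_{\rm e}\ge\exp(-O(N^{1-2\rho}))$, which exceeds $\exp(-N^\pi)$ for large $N$. This proves (b).

\subsection{Bibliographic remarks}
Extra deletions were used by Rahmati--Duman \cite{RD15} to bound the deletion capacity. Polyanskiy--Verd\'u \cite{PV14} bound the variance of information densities by concentration inequalities on memoryless channels. The count of neighbors replaces the Lipschitz property available there.

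\section{Conclusions}

Losing synchronization costs a logarithm per cut. Spread over a block, that logarithm moves the square-root potential by about as much as the channel's own fluctuations do. For this reason the line $\pi+2\rho=1$ survives, and large-kernel polar codes still approach it.

Several questions remain.

(Capacity) Theorems~\ref{thm:main} and~\ref{thm:line} do not combine, because the optimal input on blocks of length $1/\varepsilon$ has no known short description. Do inputs with $\operatorname{poly}(1/\varepsilon)$ states come within $\varepsilon$ of the deletion capacity?

(Complexity) The trellis is the only part of the decoder that is not quasi-linear. Can it be pruned without losing the exponent?

(Construction) We prove that the kernels and frozen sets exist, and we do not give an algorithm that finds them.

(Dispersion) Can the logarithms in \eqref{eq:var} be removed, and does the deletion channel have a dispersion?

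\appendix

\section{Constants Dependence Summary}

The channel and the input determine $\Lambda$, $k$, the scores, and the constant in Lemma~\ref{lem:cut}. The pair $(\pi,\rho)$ determines $\alpha$, and $\alpha$ alone determines $\ell$. These are fixed before $M\to\infty$. The quantities $n$, $m$, $E$, $r$, $w$, and $F$ are functions of $M$. The sources passed to Lemma~\ref{lem:global} change with $M$, which is why the uniformity of Lemmas~\ref{lem:local} and~\ref{lem:global} is needed.

\end{document}
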